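\documentclass[a4paper,twoside,12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand\bn{{\mathbb N}}
\newcommand\bz{{\mathbb Z}}
\newcommand\bc{{\mathbb C}}
\newcommand\br{{\mathbb R}}
\newcommand\bl{{\mathbb L}}
\newcommand\Ic{{\mathcal I}}
\newcommand\Jc{{\mathcal J}}
\newcommand\Gloc{{\mathcal G}_{\mathrm{loc}}}

\DeclareMathOperator\spec{Spec}
\DeclareMathOperator\ord{ord}
\DeclareMathOperator\vol{vol}
\DeclareMathOperator\lct{lct}
\DeclareMathOperator\lcm{lcm}
\DeclareMathOperator\ini{in}

\title[Newton diagrams of plane ideals: short proofs]{Newton diagrams of plane ideals: short proofs for the motivic zeta function and the log canonical threshold}
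\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Cassou-Nogu\`es and Veys proved that the motivic zeta function of an ideal in $\bc[[x,y]]$ satisfies a recursion along Newton maps, and that in suitable coordinates its log canonical threshold is read off from its Newton diagram. We give short proofs of both theorems, for all non-trivial ideals. The recursion follows by subtracting the zeta function of a monomial ideal. The formula for the threshold follows from the chain rule, with no Newton algorithm and no inversion of adjunction.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{CV2} Cassou-Nogu\`es and Veys obtained two main applications of their Newton algorithm \cite{CV1} for an ideal $\Ic$ in $\bc[[x,y]]$. One is a recursive formula for the motivic zeta function \cite[Theorem 3.4]{CV2}. The other says that, after a change of coordinates, the log canonical threshold is given by the face of the Newton diagram that meets the diagonal \cite[Theorem 6.5]{CV2}. Here we reprove both in full generality (Theorems \ref{zeta} and \ref{lct}), using no result of those two articles. We do not revisit their geometric description of the Newton tree, which is not needed for either proof.

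\smallskip
The zeta function is computed in \cite{CV2}, following \cite{ACLM1}, by treating three kinds of arcs separately, the last kind through a chain of four varieties of jets. One can also pass to a toric modification and invoke the theory of Denef and Loeser \cite{DL}; see \cite{LN} for the topological zeta function of a curve. We subtract instead the zeta function of the ideal generated by the monomials occurring in $\Ic$. Then only one kind of arc remains, and the recursion becomes an identity in which no cones appear (Proposition \ref{difference}). The bijection of arcs behind it is the one of \cite[Lemma 3.3]{CV2}, so in this part it is the surrounding computation that we simplify.

\smallskip
The change of method is greater for the log canonical threshold. For curves the theorem goes back to Varchenko; see \cite[Theorem 6.40]{KSC}, \cite{ACLM2} and, for non-isolated singularities, \cite{Pa}. The proof for ideals in \cite{CV2} follows numerical data through the whole Newton tree and then rearranges the tree by successive changes of coordinates. The shortest earlier argument that we know, and the closest to ours, is due to Kawakita \cite{Ka}, who treats minimal log discrepancies as well. Given a divisor, he uses Zariski's subspace theorem to find coordinates of maximal order along it. He then locates its centre on a weighted blow-up, applies inversion of adjunction to the weak transform of the ideal, and concludes by comparing the product of the weights with their sum.

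We keep Kawakita's idea of extremal coordinates, and also the final comparison, which occurs in \cite{CV2} too. The other steps are all replaced by one application of the chain rule (Lemma \ref{jacobian}). It shows both that extremal coordinates exist and that a term can be removed from a power series at a controlled cost in vanishing order. The outcome is an inequality between two valuations that does not mention the ideal (Proposition \ref{domination}). The estimate in Lemma \ref{jacobian} is standard. The idea of bounding cancellation by repeated differentiation comes from the Shestakov--Umirbaev inequality for degrees of polynomials, as proved by Kuroda \cite{Ku} and V\'en\'ereau \cite{Ve}. We have not seen it used for the present theorem.

\medskip
Section 2 fixes the notation. The zeta function is the subject of section 3 and the log canonical threshold that of section 4. These two sections are independent of each other.

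\medskip
\section{Newton diagram and Newton maps of an ideal}

\subsection{Newton diagram}
Throughout, $\Ic$ is a non-trivial (that is, non-zero and proper) ideal in $\bc[[x,y]]$. Let $\Ic^0\supset \Ic$ be the ideal generated by all monomials that occur in elements of $\Ic$. The {\em Newton diagram} $\Delta(\Ic)\subset\br_+^2$ is the convex hull of the exponents of the monomials in $\Ic^0$.

For $(a,b)\in\bn^2\setminus\{(0,0)\}$ and $f=\sum c_{\alpha,\beta}x^\alpha y^\beta$ we put
$$w_{a,b}(f)=\min\{a\alpha+b\beta \mid c_{\alpha,\beta}\neq0\},$$
$$w_{a,b}(\Ic)=\min_{f\in\Ic}w_{a,b}(f)=\min_{(\alpha,\beta)\in\Delta(\Ic)}(a\alpha+b\beta).$$
The {\em faces} of $\Delta(\Ic)$ are its edges, including the two non-compact ones. A face $S$ has an equation $p\alpha+q\beta=N$, with $p,q\in\bn$ coprime and $N=w_{p,q}(\Ic)$. We call $(p,q)$ its {\em normal vector}.

Let $S$ be compact, so that $p,q,N\geq 1$. For $f\in\Ic$, let $f_S$ be the sum of the terms of $f$ with exponent on $S$. A {\em root} of $S$ is a number $\mu\in\bc^*$ such that $y^p-\mu x^q$ divides $f_S$ for all $f\in\Ic$. These are the roots of the face polynomial of \cite{CV2}. A non-zero $f_S$ is, up to a constant, the product of a monomial and of binomials of this shape. Hence the number $r_S$ of roots is finite, and for $(c_1,c_2)\in(\bc^*)^2$ we have
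\begin{equation}\label{roots}
f_S(c_1,c_2)=0 \text{ for all } f\in\Ic
\quad\Longleftrightarrow\quad
c_2^p/c_1^q \text{ is a root of } S .
\end{equation}

\subsection{Newton maps}

\begin{definition}
For each compact face $S$, with equation $p\alpha+q\beta=N$, fix $p',q'\in\bn$ with $pp'-qq'=1$. The {\em Newton map} $\sigma$ attached to $S$ and to a root $\mu$ of $S$ is the substitution
$$x=\mu^{q'}x_1^p,\qquad y=x_1^q(y_1+\mu^{p'}).$$
For an ideal $\Jc$ in $\bc[[x,y]]$ we write $\Jc_\sigma$ for the ideal that it generates in $\bc[[x_1,y_1]]$ after this substitution.
\end{definition}

A sum over $\sigma$ always runs over all such pairs $(S,\mu)$. Since $\sigma$ turns $x^\alpha y^\beta$ into $x_1^{p\alpha+q\beta}$ times a unit, we have
\begin{equation}\label{image}
\Ic_\sigma\subset(\Ic^0)_\sigma=(x_1^N).
\end{equation}

\smallskip
\noindent{\bf Example 1.}
For $\Ic=((y-x)^2,x^3)$ we have $\Ic^0=(x,y)^2$. The only compact face has equation $\alpha+\beta=2$, and its only root is $1$. The Newton map $x=x_1$, $y=x_1(y_1+1)$ gives $\Ic_\sigma=x_1^2(x_1,y_1^2)$.

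\medskip
\section{The recursion for the motivic zeta function}

Let $\Gloc$ be the Grothendieck ring of complex varieties with the class $\bl$ of the affine line inverted. An {\em arc} is a pair $\phi=(x(t),y(t))$ of elements of $t\bc[[t]]$, and $\ord_\phi\Ic=\min_{f\in\Ic}\ord_t f(\phi)$. A {\em cylinder} is a set of arcs defined by requiring that the coefficients of $t,\dots,t^{m_1}$ in $x(t)$ and of $t,\dots,t^{m_2}$ in $y(t)$ form a point of a constructible set $Z\subset\bc^{m_1+m_2}$. Its {\em measure}, denoted by $\vol$, is $[Z]\bl^{-m_1-m_2}\in\Gloc$.

Let $\omega=x^{\nu-1}dx\wedge dy$, where $\nu\geq1$ is an integer and $\nu=1$ unless $\Ic\subset(x)$. We write $\ord_\phi\omega$ for the order of $x(t)^{\nu-1}$. For a cylinder $A$ put
$$\zeta_A(\Ic,\omega)=\sum_{n\geq1}\sum_{m\geq0}
\vol\{\phi\in A\mid \ord_\phi\Ic=n,\ \ord_\phi\omega=m\}\,\bl^{-m}T^n .$$
Only $m\leq(\nu-1)n$ can contribute, so this series lies in $\Gloc[[T]]$. When $A$ is the set of all arcs, it is the {\em motivic zeta function} $\zeta(\Ic,\omega)$.

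\medskip
We begin with the familiar computation for the monomial ideal $\Ic^0$. The arcs with $\ord_t x=i$ and $\ord_t y=j$ form a cylinder of measure $(\bl-1)^2\bl^{-i-j}$, on which $\ord_\phi\Ic^0=w_{i,j}(\Ic)$. Therefore
\begin{equation}\label{lattice}
\zeta(\Ic^0,\omega)=(\bl-1)^2\sum_{i,j\geq1}\bl^{-\nu i-j}\,T^{w_{i,j}(\Ic)} .
\end{equation}

\begin{remark}
The right hand side is summed in $\bz((\bl^{-1}))[[T]]$, with $\bl$ treated as a variable. This gives the exact value in $\Gloc[[T]]$. Indeed, for the coefficient of $T^n$ all orders $j>n$, including $j=\infty$, behave alike, and the cylinder $\{\ord_t y>n\}$ has measure $\bl^{-n}=\sum_{j>n}(\bl-1)\bl^{-j}$. The same applies to the orders $i>n$, which contribute only if $\Ic\not\subset(x)$, and then $\nu=1$. Accordingly, $(\bl-1)/(1-\bl^{-1})$ means $\bl$ in the formulas below.
\end{remark}

\begin{definition}\label{data}
(1) For a face $S$ with equation $p\alpha+q\beta=N$ we put
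$$Q_S=\bl^{-(p\nu+q)}T^N .$$
For a Newton map $\sigma$ attached to $S$ we put $\omega_\sigma=x_1^{p\nu+q-1}dx_1\wedge dy_1$.

(2) Let $V=(\alpha,\beta)$ be a vertex of $\Delta(\Ic)$. We denote the two faces through $V$ by $S'_V$ and $S''_V$, and their normal vectors by $e'$ and $e''$. We put
$$D_V=\sum_{(i,j)}\bl^{-(\nu i+j)}T^{i\alpha+j\beta},$$
where $(i,j)$ runs over the integral points $\lambda'e'+\lambda''e''$ with $0<\lambda',\lambda''\leq1$.
\end{definition}

The rays through the normal vectors of the compact faces cut the open quadrant into open cones, one for each vertex $V=(\alpha,\beta)$. On the closure of that cone $w_{i,j}(\Ic)=i\alpha+j\beta$. Each integral point of the open cone is uniquely the sum of a point occurring in $D_V$ and an element of $\bn e'+\bn e''$. So (\ref{lattice}) reads
\begin{equation}\label{monomial}
\zeta(\Ic^0,\omega)=\sum_V\frac{(\bl-1)^2D_V}{(1-Q_{S'_V})(1-Q_{S''_V})}
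+\sum_{S\text{ compact}}(\bl-1)^2\frac{Q_S}{1-Q_S}.
\end{equation}
For a Newton map $\sigma$ attached to $S$, formula (\ref{lattice}) also gives
\begin{equation}\label{power}
\zeta\big((x_1^N),\omega_\sigma\big)=(\bl-1)\frac{Q_S}{1-Q_S}.
\end{equation}

\medskip
It remains to compare $\Ic$ with $\Ic^0$. Let $\sigma$ be attached to $(S,\mu)$ and let $k\geq1$. We denote by $A_{\sigma,k}$ the cylinder of arcs
$$x=c_1t^{kp}+\cdots,\qquad y=c_2t^{kq}+\cdots\qquad\text{with } c_2^p=\mu c_1^q\neq0 .$$
These cylinders are pairwise disjoint.

\begin{lemma}\label{outside}
If $\phi$ lies in no $A_{\sigma,k}$, then $\ord_\phi\Ic=\ord_\phi\Ic^0$.
\end{lemma}

\begin{proof}
The two ideals have the same image modulo $x$, and also modulo $y$. So we may assume that $\phi=(c_1t^i+\cdots,c_2t^j+\cdots)$ with $c_1c_2\neq0$. Put $n=\ord_\phi\Ic^0=w_{i,j}(\Ic)$. For $f\in\Ic$, the coefficient of $t^n$ in $f(\phi)$ is the value at $(c_1,c_2)$ of the part of $f$ on the line $i\alpha+j\beta=n$. If this line meets $\Delta(\Ic)$ in just a vertex, that part is a single non-zero term for some $f$. Otherwise the line supports a compact face $S$, we have $(i,j)=k(p,q)$, and some $f_S(c_1,c_2)$ is non-zero by (\ref{roots}).
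\end{proof}

\begin{lemma}\label{bijection}
The map $\sigma$ is a bijection from the set $B_k$ of arcs $(x_1(t),y_1(t))$ with $\ord_t x_1=k$ onto $A_{\sigma,k}$. It takes cylinders to cylinders and multiplies their measure by $\bl^{-k(p+q-1)}$.
\end{lemma}

\begin{proof}
The map $c\mapsto(\mu^{q'}c^p,\mu^{p'}c^q)$ is an isomorphism from $\bc^*$ to the curve $c_2^p=\mu c_1^q$ in $(\bc^*)^2$, with inverse $c=c_1^{p'}c_2^{-q'}$. Hence, with $U=1+t\bc[[t]]$, both sets are parametrized by the triples $(c,u,z)\in\bc^*\times U\times U$:
$$B_k:\ \big(ct^ku,\ \mu^{p'}(z-1)\big),\qquad
A_{\sigma,k}:\ \big(\mu^{q'}c^pt^{kp}u,\ \mu^{p'}c^qt^{kq}z\big).$$
In these parameters $\sigma$ is $(c,u,z)\mapsto(c,u^p,u^qz)$. The binomial series for $u^{1/p}$ shows that this is a bijection, and an isomorphism of varieties when $u$ and $z$ are taken modulo $t^{M+1}$. For large $M$, a cylinder in $B_k$ and its image are thus given by isomorphic constructible sets, with $(m_1,m_2)$ equal to $(k+M,M)$ and $(kp+M,kq+M)$, respectively.
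\end{proof}

\begin{prop}\label{difference}
In $\Gloc[[T]]$ we have
$$\zeta(\Ic,\omega)-\zeta(\Ic^0,\omega)
=\sum_\sigma\Big(\zeta(\Ic_\sigma,\omega_\sigma)-\zeta\big((\Ic^0)_\sigma,\omega_\sigma\big)\Big).$$
\end{prop}

\begin{proof}
Let $\Jc$ be $\Ic$ or $\Ic^0$. For $\psi\in B_k$ we have
$$\ord_\psi\Jc_\sigma=\ord_{\sigma(\psi)}\Jc,\qquad
\ord_\psi\omega_\sigma=\ord_{\sigma(\psi)}\omega+k(p+q-1).$$
So Lemma \ref{bijection} gives $\zeta_{A_{\sigma,k}}(\Jc,\omega)=\zeta_{B_k}(\Jc_\sigma,\omega_\sigma)$. By (\ref{image}) only arcs with $\ord_t x_1\leq n$ contribute to the coefficient of $T^n$. Hence the sum over $k$ is finite in each degree, and it equals $\zeta(\Jc_\sigma,\omega_\sigma)$. By Lemma \ref{outside} the arcs outside the $A_{\sigma,k}$ contribute equally to $\zeta(\Ic,\omega)$ and $\zeta(\Ic^0,\omega)$.
\end{proof}

Inserting (\ref{monomial}), and (\ref{power}) once for each root, we obtain the formula of \cite[Theorem 3.4]{CV2}.

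\begin{theorem}\label{zeta}
Let $\Ic\subset\bc[[x,y]]$ be any non-trivial ideal and let $\omega=x^{\nu-1}dx\wedge dy$, where $\nu\geq 1$, and $\nu=1$ unless $\Ic\subset(x)$. Then, in the notation of Definition \ref{data},
\begin{align*}
\zeta(\Ic,\omega)={}&\sum_V\frac{(\bl-1)^2D_V}{(1-Q_{S'_V})(1-Q_{S''_V})}\\
&+\sum_{S\text{ \rm compact}}(\bl-1)(\bl-r_S-1)\frac{Q_S}{1-Q_S}
+\sum_\sigma\zeta(\Ic_\sigma,\omega_\sigma).
\end{align*}
\end{theorem}

\smallskip
\noindent{\bf Example 1 {\rm (continued)}.}
The ideals $\Ic^0$, $\Ic_\sigma$ and $(\Ic^0)_\sigma$ are monomial. We apply (\ref{lattice}) to each of them, writing the orders of $x_1$ and $y_1$ as $i$ and $j-i$. Proposition \ref{difference} gives
\begin{align*}
\zeta(\Ic,\omega)&=(\bl-1)^2\Big(\sum_{i,j\geq1}\bl^{-i-j}T^{2\min(i,j)}
+\sum_{j>i\geq1}\bl^{-i-j}\big(T^{\min(3i,2j)}-T^{2i}\big)\Big)\\
&=(\bl-1)^2\sum_{i,j\geq1}\bl^{-i-j}T^{\min(3i,2j)} .
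\end{align*}
As expected, this is the zeta function of $(y^2,x^3)$.

\medskip
\section{The log canonical threshold from the Newton diagram}

Let $\pi:X\to\spec\bc[[x,y]]$ be a log principalization of $\Ic$, that is, a composition of point blow-ups such that $\Ic\mathcal O_X$ is the ideal of a normal crossings divisor $\sum_E N_EE$. Let $n_E-1$ be the order of $\pi^*(dx\wedge dy)$ along the component $E$.

\begin{definition}
The {\em log canonical threshold} of $\Ic$ is $\lct(\Ic)=\min_E n_E/N_E$.
\end{definition}

\begin{remark}
We recall two basic facts; see \cite{Mu} for background. First, the minimum does not depend on $\pi$. Indeed, a further point blow-up creates a component whose pair $(N,n)$ is the sum of the pairs of the two branches through the point, a missing branch counting as $(0,1)$. Second, in any coordinates and for coprime $p,q\in\bn$,
\begin{equation}\label{easy}
\frac{w_{p,q}(\Ic)}{p+q}\leq\frac1{\lct(\Ic)} .
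\end{equation}
This holds because $w_{p,q}$ is the order along a curve with $n=p+q$. That curve is a coordinate axis, or it arises from the toric point blow-ups prescribed by Euclid's algorithm for $(p,q)$, with which we may let $\pi$ begin.
\end{remark}

The following is \cite[Theorem 6.5]{CV2}. The face in the statement may be non-compact.

\begin{theorem}\label{lct}
For every non-trivial ideal $\Ic\subset\bc[[x,y]]$ there is a system of coordinates in which
$$\lct(\Ic)=\frac{p+q}{N},$$
where $p\alpha+q\beta=N$ is the equation of any face of $\Delta(\Ic)$ that meets the line $\alpha=\beta$.
\end{theorem}

We prepare the proof by studying a single exceptional curve $E$ of $\pi$. Put $v=\ord_E$ and $n=n_E$. Neither depends on the coordinates, since a change of coordinates has a unit as Jacobian. Given coordinates $(x,y)$, we write
$$a=v(x)\geq 1,\qquad b=v(y)\geq 1,\qquad \delta=n-a-b,\qquad w=w_{a,b}.$$
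For $f\neq0$ in $\bc[[x,y]]$, let $\ini f$ be the sum of the terms of $f$ of weight $w(f)$. Clearly $v\geq w$, and in particular $v(f-\ini f)>w(f)$. Hence
\begin{equation}\label{nocancel}
v(\ini f)=w(f)\quad\Longrightarrow\quad v(f)=w(f).
\end{equation}

\begin{lemma}\label{jacobian}
We have $\delta\geq0$, and $v(y\,\partial_yf)\geq v(f)-\delta$ for all $f$.
\end{lemma}

\begin{proof}
Take formal coordinates $(s,t)$ at a point of $E$ such that $E=\{s=0\}$. Then $v$ is the order in $s$. By the chain rule,
$$\partial_sx\,\partial_tf-\partial_tx\,\partial_sf
=(\partial_yf)\,(\partial_sx\,\partial_ty-\partial_tx\,\partial_sy).$$
The left hand side has order at least $a+v(f)-1$, and the last factor has order $n-1$. Thus $v(y\,\partial_yf)\geq v(f)+a+b-n$. Taking $f=y$ gives $\delta\geq0$.
\end{proof}

\begin{lemma}\label{terms}
If $\ini f$ has $d+1$ terms, then $v(f)\leq w(f)+d\delta$.
\end{lemma}

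\begin{proof}
For $d=0$ this follows from (\ref{nocancel}). If $d>0$, let $x^\alpha y^\beta$ occur in $\ini f$ and put $g=y\,\partial_yf-\beta f$. This operation multiplies the coefficient of $x^iy^j$ by $j-\beta$. The terms of $\ini f$ have distinct exponents in $y$, so $w(g)=w(f)$ and $\ini g$ has exactly $d$ terms. By Lemma \ref{jacobian} and induction,
$$v(f)\leq v(g)+\delta\leq w(f)+d\delta .$$
\end{proof}

Since $a+b\leq n$ in every system of coordinates, there is one in which the integer $a+b$ is maximal.

\begin{prop}\label{domination}
In coordinates for which $a+b$ is maximal, we have
$$\frac{v(f)}{n}\leq\frac{w(f)}{a+b}\qquad\text{for all } f\neq0 .$$
\end{prop}

\begin{proof}
We may assume that $a\leq b$.

Suppose first that $b=qa$ for an integer $q$. For each $\mu\in\bc$ the pair $(x,y-\mu x^q)$ is a system of coordinates, so maximality forces $v(y-\mu x^q)=b$. Up to a constant, $\ini f$ is a product of factors $x$ and $y-\mu x^q$. Hence $v(f)=w(f)$ by (\ref{nocancel}), and we conclude because $n\geq a+b$.

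Otherwise $\lcm(a,b)\geq2b>a+b$. Let $\ini f$ have $d+1$ terms, with exponents $(\alpha_i,\beta_i)$. The numbers $a\alpha_i=w(f)-b\beta_i$ are distinct, lie in $[0,w(f)]$, and are congruent to each other modulo both $a$ and $b$. Therefore $d\cdot\lcm(a,b)\leq w(f)$, and Lemma \ref{terms} yields
$$v(f)\leq w(f)+\frac{w(f)}{\lcm(a,b)}\,\delta\leq w(f)+\frac{w(f)}{a+b}\,\delta=\frac{n}{a+b}\,w(f).$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{lct}]
Let $E$ be a component with $n_E/N_E=\lct(\Ic)$. We claim that there are coordinates and weights $(a,b)$ such that
\begin{equation}\label{claim}
\frac{N_E}{n_E}\leq\frac{w_{a,b}(\Ic)}{a+b}.
\end{equation}
If $E$ is exceptional, this follows from Proposition \ref{domination} by taking the minimum over $f\in\Ic$. If not, then $n_E=1$ and $\Ic\subset(h^{N_E})$ for an irreducible series $h$. When $h$ has order $1$, take $h$ as the coordinate $x$ and $(a,b)=(1,0)$. When $h$ has order at least $2$, take any coordinates and $(a,b)=(1,1)$.

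In these coordinates, let a face with equation $p\alpha+q\beta=N$ contain the point $(\tau,\tau)$. As this point lies in $\Delta(\Ic)$, we have $w_{a,b}(\Ic)\leq(a+b)\tau$. Together with (\ref{claim}) and (\ref{easy}), this gives
$$\frac1{\lct(\Ic)}\leq\frac{w_{a,b}(\Ic)}{a+b}\leq\tau=\frac N{p+q}\leq\frac1{\lct(\Ic)} .$$
\end{proof}

\begin{remark}
Suppose that $v\neq w$ in Proposition \ref{domination}. Then we are in the second case of its proof, and $\delta>0$ by Lemma \ref{terms}. The inequality is therefore strict for every non-unit $f\neq 0$, and (\ref{easy}) gives $n_E/N_E>\lct(\Ic)$. So {\em every} exceptional curve computing the threshold defines a monomial valuation in suitable coordinates. This recovers, for log canonical thresholds of ideals, the conclusion of \cite[Theorem 1]{Ka}.
\end{remark}

\smallskip
\noindent{\bf Example 1 {\rm (continued)}.}
The minimal log principalization has three components, with $(N_E,n_E)$ equal to $(2,2)$, $(3,3)$ and $(6,5)$. Thus $\lct(\Ic)=\frac56$. For the last component, the coordinates $(x,y)$ give $a+b=4$, and their face $\alpha+\beta=2$ only yields the bound $\lct(\Ic)\leq1$. The coordinates $(x,y-x)$ give the maximal value $a+b=5$, and there the diagonal meets the face $2\alpha+3\beta=6$.

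\bigskip
\end{document}
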